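\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\lu}{\underline{u}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Self-expanders with optimal asymptotic data]
{Entire self-expanders in Minkowski space with optimal asymptotic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Xiao constructed entire, spacelike, convex graphs with $\s_k(\ka)=(-\langle X,\nu\rangle)^\al$, $0<\al\leq k$, and $u(x)-|x|\to\varphi(x/|x|)$, for every positive $\varphi\in C^2(\dS^{n-1})$. For $k\geq2$ we determine exactly the H\"older classes $C^{1,\beta}$ in which all nonnegative data are attained, including the borderline exponent. In particular, $C^1$ data may admit no solution. For $k=1$ we show that the self-expanders asymptotic to the light cone correspond one-to-one to the nonnegative upper semicontinuous functions on the sphere. For $\al>k$ the hyperboloid is the only such self-expander. The uniqueness and nonexistence statements do not assume convexity.
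\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq2$, $1\leq k\leq n$, and $\R^{n,1}$ stands for $\R^{n+1}$ equipped with
\[ds^2=dx_1^2+\cdots+dx_n^2-dx_{n+1}^2.\]
We work with entire graphs $\M_u=\{(x,u(x))\mid x\in\R^n\}$ that are spacelike, meaning that $|Du|<1$ at each point. We write $X$ for the position vector, $\nu$ for the future unit normal, $\ka[u]$ for the principal curvatures, and
\[\s_k(\ka)=\sum_{i_1<\cdots<i_k}\ka_{i_1}\cdots\ka_{i_k},\qquad
S[u]=-\langle X,\nu\rangle=\frac{u-x\cdot Du}{\sqrt{1-|Du|^2}}.\]
A graph is called strictly convex if all $\ka_i$ are positive.

Fix $\al>0$ and consider the flow $\p_tX=\s_k^{1/\al}\nu$. The dilates $\phi(t)\M_u$, where $\phi'\phi^{k/\al}=1$, move by this flow if
\begin{equation}\label{eq}
\s_k(\ka[u])=S[u]^\al,\qquad S[u]>0.
\end{equation}
By a \emph{self-expander} we mean a spacelike solution $u\in C^2(\R^n)$ of \eqref{eq}. It is not required to be convex. The simplest example is the hyperboloid
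\[\lu(x)=\sqrt{c_0^2+|x|^2},\qquad c_0^{k+\al}=\tbinom nk.\]
Further examples are found by prescribing
\begin{equation}\label{asy}
u(x)-|x|-\varphi\Big(\frac{x}{|x|}\Big)\to0\quad\text{as }|x|\to\infty.
\end{equation}
They describe the long time behavior of the flow \cite{WXflow}. The starting point of this paper is the following result.

\begin{theo}[Wang--Xiao \cite{WX}]\label{thmWX}
If $0<\al\leq k$ and $\varphi\in C^2(\dS^{n-1})$ is positive, then \eqref{eq}, \eqref{asy} has a unique entire, spacelike, strictly convex solution.
\end{theo}

For hypersurfaces of constant or prescribed curvature, the corresponding problem has a long history; see \cite{Tre,Li,GJS,BP,WX20,RWX}. In several cases no regularity of the data is needed. This was proved by Bonsante, Seppi and Smillie for constant Gauss curvature in $\R^{2,1}$ \cite{BSS1} and for constant mean curvature \cite{BSS2}, and by Bayard and Seppi for constant scalar curvature \cite{BS}. For Gauss curvature in higher dimensions, singular examples were found by Bonsante and Fillastre \cite{BF}. Recently Li, Wang and Yin \cite{LWY} constructed self-shrinkers of the inverse $\s_k$ curvature flow from continuous data. Both their equation and their boundary condition differ from ours. For \eqref{eq}, \eqref{asy} we know of no result beyond Theorem \ref{thmWX}.

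One may therefore ask how rough $\varphi$ can be, whether it may vanish, whether there are nonconvex solutions, and what happens when $\al>k$. We answer these four questions. For $k\geq2$ put
\begin{equation}\label{beta}
\beta_*=\begin{cases}\dfrac{\al}{k}&\text{if }0<\al\leq k-2,\\[3mm]
\dfrac{k-2+\al}{3k-2-\al}&\text{if }k-2<\al\leq k.\end{cases}
\end{equation}
This is a continuous function of $\al$ with values in $(0,1]$, and $\beta_*=1$ only for $\al=k$.

\begin{theo}\label{thm1}
Let $2\leq k\leq n$, $0<\al\leq k$ and $0<\beta\leq1$.
\begin{enumerate}
\item[(a)] Suppose that $\beta>\beta_*$, or that $\beta=\beta_*$ and $\al\geq k-2$. Then for every nonnegative $\varphi\in C^{1,\beta}(\dS^{n-1})$ exactly one self-expander satisfies \eqref{asy}. It is smooth and strictly convex.
\item[(b)] For every other $\beta$ there is a positive $\varphi\in C^{1,\beta}(\dS^{n-1})$ for which no self-expander satisfies \eqref{asy}.
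\end{enumerate}
\end{theo}

\begin{rmk}
For the Gauss curvature flow ($k=n$, $\al=1$), the condition in (a) reads $\beta\geq1/3$ if $n=2,3$, and $\beta>1/n$ if $n\geq4$. For the scalar curvature flow ($k=2$, $\al=1$) it reads $\beta\geq1/3$ in all dimensions, in contrast with \cite{BSS1,BS}. Both parts of the theorem follow from one-sided pointwise conditions on $\varphi$; see Theorems \ref{thm-ex} and \ref{thm-non}.
\end{rmk}

Let $\E$ be the set of self-expanders asymptotic to the light cone, that is, with $u(R\theta)/R\to1$ as $R\to\infty$ for each $\theta\in\dS^{n-1}$. We will see that every $u\in\E$ has a nonnegative, upper semicontinuous \emph{trace}
\[\varphi_u(\theta)=\lim_{R\to\infty}\big(u(R\theta)-R\big).\]
For continuous $\varphi$, a self-expander satisfies \eqref{asy} if and only if $u\in\E$ and $\varphi_u=\varphi$. So the sign condition in Theorem \ref{thm1}(a) is necessary. For powers of the mean curvature we classify $\E$ completely.

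\begin{theo}\label{thm2}
If $k=1$ and $0<\al\leq1$, then $u\mapsto\varphi_u$ is a bijection from $\E$ onto the set of upper semicontinuous functions $\dS^{n-1}\to[0,\infty)$.
\end{theo}

\begin{theo}\label{thm3}
Let $1\leq k\leq n$ and $\al>0$. Every $u\in\E$ is smooth, strictly convex, and determined by its trace. If $\al>k$, then $\E=\{\lu\}$.
\end{theo}

The necessity of $\al\leq n$ for positive data and $k=n$ was observed in \cite{WX}.

Our proofs use Theorem \ref{thmWX} for smooth positive data and pass to a monotone limit. The only possible degeneration is that the limit contains a light ray. Equivalently, its Legendre transform has finite slope at a point of the unit sphere. This point of view comes from the work on Monge--Amp\`ere equations in \cite{Li,BSS1,NS1,NS2}. The new ingredients are Lemmas \ref{lem-ray} and \ref{lem-U}, which exclude and produce finite slopes at the same exponent.

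The plan is the following. Section \ref{sec2} contains comparison principles and settles the case $\al>k$. In Section \ref{sec3} we derive local $C^1$ and $C^2$ estimates and prove Theorems \ref{thm1}(a), \ref{thm2} and \ref{thm3}. In Section \ref{sec4} we construct the barriers that give Theorem \ref{thm1}(b).

\section{Self-expanders asymptotic to the light cone}\label{sec2}

\subsection{Comparison principles}
Let $\Gamma_k$ be the component of $\{\s_k>0\}$ that contains the positive cone. If the eigenvalues of a symmetric matrix lie in $\Gamma_k$, then adding a nonnegative matrix does not decrease $\s_k$ \cite{CNS}.

\begin{lemm}\label{lem-basic}
Let $u\in\E$.
\begin{enumerate}
\item[(i)] We have $u>|x|$. The function $u(R\theta)-R$ is strictly decreasing in $R$, and its limit $\varphi_u$ is nonnegative and upper semicontinuous.
\item[(ii)] $\varphi_u(\theta)=\inf_x\,(u(x)-x\cdot\theta)$, and the infimum is not attained.
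\item[(iii)] If $\psi\geq\varphi_u$ is continuous, then $\limsup_{|x|\to\infty}\big(u-|x|-\psi(x/|x|)\big)\leq0$.
\item[(iv)] $D^2u>0$ at some point, and $\ka[u]\in\Gamma_k$ everywhere.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $S>0$, the quotient $u(R\theta)/R$ is strictly decreasing and $u(0)>0$. Hence $u>|x|$. The rest of (i) follows from $|Du|<1$.

Letting $R\to\infty$ in $u(R\theta)-R\leq u(x)+|R\theta-x|-R$ gives $\varphi_u(\theta)\leq u(x)-x\cdot\theta$. This proves (ii), because $u-x\cdot\theta$ has no critical point.

For $\e>0$, the compact sets $\{\theta\mid u(R\theta)-R\geq\psi(\theta)+\e\}$ decrease with $R$ and have empty intersection. So they are empty for large $R$, which is (iii).

Finally, if $R>u(0)+1$, then $u-|x|^2/R^2$ attains its minimum over $\bar B_R$ in the interior. There $D^2u>0$. As $\s_k>0$ everywhere, (iv) follows by connectedness.
\end{proof}

\begin{lemm}\label{lem-max}
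Let $u\in\E$ and $v\in C^1(\R^n)$ satisfy $\limsup_{|x|\to\infty}(u-v)\leq0$. Suppose that on the set $\{|Dv|<1\}$ the function $v$ is $C^2$, $S[v]>0$, and $\s_k(\ka[v])\leq S[v]^\al$. Then $u\leq v$.
\end{lemm}

\begin{proof}
Otherwise $u-v$ has a positive maximum. At that point $Du=Dv$, $D^2u\leq D^2v$ and $S[u]>S[v]$. By Lemma \ref{lem-basic}(iv),
\[S[u]^\al=\s_k(\ka[u])\leq\s_k(\ka[v])\leq S[v]^\al,\]
which is impossible.
\end{proof}

\begin{lemm}\label{lem-comp}
Let $u,v\in\E$ and $\varphi_u\leq\varphi_v$. If $\varphi_v$ is continuous or $u$ is convex, then $u\leq v$. In particular, $\lu\leq v$ for all $v\in\E$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem-max} it suffices to show that $\limsup(u-v)\leq0$. If $\varphi_v$ is continuous, this follows from Lemma \ref{lem-basic}(i),(iii).

Suppose $u$ is convex. Fix $x_0$ and put $v_0(x)=v(x_0)+\lu(x-x_0)$. Then $\s_k(\ka[v_0])=c_0^\al$, and $S[v_0]>c_0$ because $v(x_0)>|x_0|$. Moreover $v_0(x)\geq|x|+\psi(x/|x|)$, where $\psi(\theta)=v(x_0)-x_0\cdot\theta\geq\varphi_v(\theta)\geq\varphi_u(\theta)$. Lemmas \ref{lem-basic}(iii) and \ref{lem-max} give $u\leq v_0$. Since $u$ lies above its tangent plane at $x_0$,
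\[u(x_0)-v(x_0)\leq\inf_z\big(\lu(z)-z\cdot Du(x_0)\big)=c_0\sqrt{1-|Du(x_0)|^2}.\]
The right side tends to $0$ as $|x_0|\to\infty$, since $|Du(x_0)|\geq1-u(0)/|x_0|$ by convexity.
\end{proof}

\subsection{The Legendre transform}
On the unit ball $B_1$ put $w=\sqrt{1-|\xi|^2}$ and
\[G=|d\xi|^2+dw^2,\qquad\text{so that}\qquad D^2w=-G/w.\]
If $D^2V>0$, let $\la_1\leq\cdots\leq\la_n$ be the eigenvalues of the quadratic form $wD^2V$ with respect to $G$, and set
\[F[V]=\frac{1}{\s_k(1/\la_1,\dots,1/\la_n)}.\]
Then $F$ is increasing in $D^2V$, homogeneous of degree $k$, and
\begin{equation}\label{prod}
\tbinom nk^{-1}\la_1\cdots\la_k\leq F[V]\leq\la_1\cdots\la_k.
\end{equation}
At a point where $Dv=\xi$, a spacelike graph $\M_v$ has metric $I-\xi\otimes\xi=G^{-1}$ and second fundamental form $D^2v/w$. So if $\M_v$ is strictly convex and $V$ is the Legendre transform of $v$, then
\begin{equation}\label{dual0}
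\s_k(\ka[v])=1/F[V],\qquad S[v]=-V/w.
\end{equation}

For a convex $1$-Lipschitz function $u\geq|x|$ we consider $u^*(\xi)=\sup_x(x\cdot\xi-u(x))$ on $\bar B_1$. It is convex and lower semicontinuous, $-u(0)\leq u^*\leq0$, and $u(x)=\sup_{\bar B_1}(x\cdot\xi-u^*(\xi))$. If $u\in\E$ is strictly convex, then $Du:\R^n\to B_1$ is a diffeomorphism. By \eqref{dual0} and Lemma \ref{lem-basic}(ii),
\begin{equation}\label{dual}
F[u^*]=\Big(\frac{w}{-u^*}\Big)^\al\ \text{ in }B_1,\qquad u^*=-\varphi_u\ \text{ on }\p B_1.
\end{equation}

Given $\theta\in\dS^{n-1}$, we write
\[\xi=y+(1-t)\theta,\qquad y\perp\theta,\qquad r=|y|,\]
and use $(y,t)$ as coordinates on the cap $D=B_1\cap\{t<1/2\}$. We call $\{y=0\}$ the axis. We have $w^2=2t-t^2-r^2$ and $w\,dw=(1-t)\,dt-y\cdot dy$. On $\bar D\cap\dS^{n-1}$ we have $t\leq r^2\leq2t=|\xi-\theta|^2$. In $B_1\cap\bar D$ we have $dt^2\leq8t(|dy|^2+dw^2)$, and at those points where $r\leq w$,
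\begin{equation}\label{wt}
\tfrac34t\leq w^2\leq2t.
\end{equation}
Consequently $G$ is comparable, up to absolute constants, to $|dy|^2+\chi^2$ in each of the cases
\begin{equation}\label{chi}
\chi=dw,\qquad\text{or}\qquad\chi=dt/w\ \text{ and }\ r\leq w.
\end{equation}
In either case, \eqref{prod} and the min-max principle give, for $m_1,m_2>0$,
\begin{align}
0<wD^2V\leq m_1\chi^2+m_2|dy|^2&\ \Longrightarrow\ F[V]\leq Cm_1m_2^{k-1},\label{up}\\
wD^2V\geq m_1\chi^2+m_2|dy|^2,\ \ m_1\leq m_2&\ \Longrightarrow\ F[V]\geq c\,m_1m_2^{k-1}.\label{low}
\end{align}
Here $c,C>0$ depend only on $n$.

\subsection{The case $\al>k$}

\begin{prop}\label{prop-super}
If $\al>k$, then $\E=\{\lu\}$.
\end{prop}

\begin{proof}
Let $u\in\E$ and $L=\max\varphi_u=\varphi_u(\theta)$. If $L=0$, then $u=\lu$ by Lemma \ref{lem-comp}. Suppose $L>0$. Put $\mu=\min\{\al/k,2\}>1$ and $V(\xi)=\psi(|\xi|)$, where
\[\psi''(s)=A(1-s^2)^{(\mu-3)/2},\qquad\psi'(0)=0,\qquad\psi(1)=-L,\qquad A^k=\tbinom nkL^{-\al}.\]
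Then $V\leq-L$ and $\psi'(s)\geq As$. Also $R:=\psi'(1)$ is finite, because $\mu>1$. The eigenvalues $\la_i$ are $w^3\psi''=Aw^\mu$ and $w\psi'/|\xi|\geq Aw$. All of them are at least $Aw^{\al/k}$, so
\[F[V]\geq(w/L)^\al\geq(w/(-V))^\al.\]
The function $v(x)=\max_{\bar B_1}(x\cdot\xi-V(\xi))$ is $C^1$ and equals $|x|+L$ for $|x|\geq R$. In $B_R$ it is smooth and spacelike, and $\s_k(\ka[v])\leq S[v]^\al$ by \eqref{dual0}. Lemmas \ref{lem-basic}(iii) and \ref{lem-max} give $u\leq v$. Thus $u(R\theta)-R\leq\varphi_u(\theta)$, contrary to Lemma \ref{lem-basic}(i).
\end{proof}

From now on $0<\al\leq k$. We put
\[b=\al+2-k\leq2.\]
For $k\geq2$ we also put $\ga_*=1+\beta_*$. Definition \eqref{beta} says that
\begin{equation}\label{gamma}
k\ga_*=2k-2+b\ \text{ if }b\leq0,\qquad k\ga_*=2k-2+\tfrac12b\ga_*\ \text{ if }b\geq0.
\end{equation}

\section{Existence of $\s_k$ curvature self-expanders}\label{sec3}

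For $\theta,\theta'\in\dS^{n-1}$ and $P\perp\theta$, write
\[\Delta_{\theta,P}^{\ga}\varphi(\theta')=\frac{\varphi(\theta')-\varphi(\theta)-P\cdot\theta'}{|\theta'-\theta|^{\ga}}.\]
The goal of this section is the following theorem.

\begin{theo}\label{thm-ex}
Let $\varphi:\dS^{n-1}\to[0,\infty)$ be upper semicontinuous. If $k\geq2$, assume that for each $\theta$ with $\varphi(\theta)>0$ there is $P\perp\theta$ such that
\begin{equation}\label{hyp}
\liminf_{\theta'\to\theta}\Delta^{\ga_*}_{\theta,P}\varphi(\theta')\
\begin{cases}>-\infty&\text{if }\al\geq k-2,\\ \geq0&\text{if }\al<k-2.\end{cases}
\end{equation}
Then exactly one element of $\E$ has trace $\varphi$. It is smooth and strictly convex.
\end{theo}

\subsection{The approximating sequence}
Let $\varphi:\dS^{n-1}\to[0,\infty)$ be any upper semicontinuous function. Choose smooth positive functions $\varphi_j$ that decrease pointwise to $\varphi$. Let $u_j\in\E$ be the strictly convex solution with trace $\varphi_j$ given by Theorem \ref{thmWX}. It is smooth by elliptic regularity.

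By Lemma \ref{lem-comp}, $\lu\leq u_{j+1}\leq u_j$. So $u_j$ converges locally uniformly to a convex $1$-Lipschitz function $u\geq\lu$. Interchanging suprema, we get $u^*=\sup_ju_j^*$ on $\bar B_1$. Hence $u_j^*\to u^*$ locally uniformly in $B_1$, and
\begin{equation}\label{trace}
u^*=-\varphi\quad\text{on }\p B_1.
\end{equation}
Since $-u_1(0)\leq u_j^*\leq\lu^*=-c_0w$, we obtain from \eqref{dual0} and \eqref{dual}
\begin{equation}\label{c0}
u^*\leq-c_0w,\qquad S[u_j]\geq c_0,\qquad F[u_j^*]\geq\big(w/u_1(0)\big)^\al.
\end{equation}
By \eqref{trace}, $u(x)\geq x\cdot\theta+\varphi(\theta)$. Everything depends on whether this inequality is strict:
\begin{equation}\label{noray}
u(x)>x\cdot\theta+\varphi(\theta)\quad\text{for all }x\in\R^n,\ \theta\in\dS^{n-1}.
\end{equation}

\subsection{Local $C^1$ estimates}
We first bound from below the height of $u^*$ over a thin cylinder near $\theta$. Comparison with paraboloids on thin sets is a standard device in the study of strict convexity for the Monge--Amp\`ere equation; see \cite{Caf}. The logarithm below is needed when $\al=k-2$.

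\begin{lemm}\label{lem-cyl}
Let $N\geq4$, $0<\tau\leq1/2$, $0<4\rho^2\leq\tau/N$, and
\[Q=\{(y,t)\mid r\leq\rho,\ \tau/N\leq t\leq\tau\}.\]
Suppose that $U-u^*$ is affine, $U\geq0$ on the axis of $Q$, and $U\leq H$ in $Q$ for some $H>0$. Then
\begin{equation}\label{cyl}
H^k\geq c\,\rho^{2k-2}\log N\min_{\tau/N\leq t\leq\tau}t^{b/2},
\end{equation}
where $c>0$ depends only on $n,k,\al$ and $u_1(0)$.
\end{lemm}

\begin{proof}
In $Q$ we have $w^2\geq\frac32t-\frac14t\geq r^2$, so \eqref{wt} holds. The function
\[\psi(t)=\log\frac{Nt}{\tau}-\frac{Nt/\tau-1}{N-1}\log N\]
vanishes at $\tau/N$ and at $\tau$, and $\psi''=-t^{-2}$. Moreover
\[\psi(\tau/\sqrt N)=\Big(\frac12-\frac1{\sqrt N+1}\Big)\log N\geq\frac16\log N.\]
Let $K=3/\max\psi\leq18/\log N$ and
\[\Phi=H\big(3r^2/\rho^2+2-K\psi(t)\big).\]
Then $\Phi\geq2H$ on $\p Q$, while $\Phi=-H$ at a point of the axis. So $U-\Phi\leq-H$ on $\p Q$ and $\max_Q(U-\Phi)\geq H$. For large $j$, the function $U+(u_j^*-u^*)-\Phi$ therefore has an interior maximum in $Q$. At that point
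\[0<wD^2u_j^*\leq wD^2\Phi\leq\frac{4HK}{w}\Big(\frac{dt}{w}\Big)^2+\frac{6Hw}{\rho^2}|dy|^2.\]
By \eqref{c0} and \eqref{up}, $w^\al\leq CH^kK\rho^{2-2k}w^{k-2}$. Together with \eqref{wt}, this gives \eqref{cyl}.
\end{proof}

\begin{lemm}\label{lem-ray}
Under the assumptions of Theorem \ref{thm-ex}, \eqref{noray} holds.
\end{lemm}

\begin{proof}
Suppose $u(x_0)=x_0\cdot\theta+\varphi(\theta)$. By \eqref{trace},
\begin{equation}\label{slope}
u^*((1-t)\theta)\geq(1-t)\,x_0\cdot\theta-u(x_0)=u^*(\theta)-t\,x_0\cdot\theta.
\end{equation}
If $\varphi(\theta)=0$, then \eqref{slope} contradicts $u^*((1-t)\theta)\leq-c_0\sqrt{2t-t^2}$ for small $t$. So $\varphi(\theta)>0$.

By \eqref{slope}, the convex function $t\mapsto u^*((1-t)\theta)$ has a finite right derivative $a$ at $t=0$. Take $P$ from \eqref{hyp}, or $P=0$ if $k=1$, and put
\[U=u^*-u^*(\theta)+P\cdot y-at.\]
Then $U(0,t)=t\e(t)$, where $\e\geq0$ is nondecreasing and $\e(0+)=0$.

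\smallskip
\emph{Case 1: $k=1$.} Fix $\tau$ and take $N=4$. Since $U$ is continuous in $B_1$, we have $U\leq\tau\e(\tau)+\tau^2$ in $Q$ if $\rho$ is small enough. Lemma \ref{lem-cyl} gives $\tau\e(\tau)+\tau^2\geq c\tau^{b/2}\geq c\tau$. This is false for small $\tau$.

\smallskip
Now let $k\geq2$. Recall that $\ga_*\leq2$, that $\ga_*<2$ if $b\leq0$, and that $t\leq r^2$ on the sphere near $\theta$. So \eqref{hyp} and \eqref{trace} give
\[U\leq\omega(r)r^{\ga_*}\quad\text{on the sphere near }\theta.\]
Here $\omega$ is positive, bounded and nondecreasing, and $\omega(0+)=0$ if $b<0$.

Let $Q$ be as in Lemma \ref{lem-cyl}, with $\rho$ small. Each $(y,t)\in Q$ is the midpoint of a point $(2y,t')$ of the sphere, with $t'\leq4r^2\leq t$, and the point $(0,2t-t')$ of the axis. By convexity, \eqref{cyl} holds with
\begin{equation}\label{H}
H=2\omega(2\rho)\rho^{\ga_*}+\tau\e(2\tau).
\end{equation}
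In each of the remaining cases we let $\rho\to0$ and use \eqref{gamma}.

\smallskip
\emph{Case 2: $b<0$.} Take $N=4$ and $\tau=16\rho^2$. Then $H=o(\rho^{\ga_*})$. But \eqref{cyl} gives $H^k\geq c\rho^{2k-2+b}=c\rho^{k\ga_*}$, a contradiction.

\smallskip
\emph{Case 3: $b=0$.} Fix $N\geq4$ and take $\tau=\rho^{\ga_*}$. Since $\ga_*<2$, we have $4\rho^2\leq\tau/N$ for small $\rho$. By \eqref{H}, $H\leq C\rho^{\ga_*}$ with $C$ independent of $N$. As $k\ga_*=2k-2$, \eqref{cyl} gives $C^k\geq c\log N$. This is false for large $N$.

\smallskip
\emph{Case 4: $b>0$.} Fix $0<\delta\leq1/16$ and take $N=4$, $\tau=\rho^{\ga_*}/\delta$. Then $4\rho^2\leq4\rho^{\ga_*}\leq\tau/4$. For small $\rho$ we have $\e(2\tau)\leq\delta$, so $H\leq C\rho^{\ga_*}$ with $C$ independent of $\delta$. Now \eqref{cyl} gives
\[C^k\rho^{k\ga_*}\geq c\,\delta^{-b/2}\rho^{2k-2+b\ga_*/2}=c\,\delta^{-b/2}\rho^{k\ga_*}.\]
This is false for small $\delta$.
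\end{proof}

\begin{lemm}\label{lem-c1}
If \eqref{noray} holds, then $\sup_j\max_{\bar B_s}|Du_j|<1$ for every $s>0$.
\end{lemm}

\begin{proof}
Otherwise, along a subsequence, $x_j\to x_0$ and $Du_j(x_j)\to\theta\in\dS^{n-1}$. Then $\theta$ is a subgradient of $u$ at $x_0$. So $u(x_0)=x_0\cdot\theta-u^*(\theta)=x_0\cdot\theta+\varphi(\theta)$, contrary to \eqref{noray}.
\end{proof}

\subsection{Local $C^2$ estimates}
The Pogorelov type estimate of this subsection is essentially known. It goes back to \cite{GRW,LRW}, and a version for \eqref{eq} is in \cite{WX}. We include a proof for our sequence.

Let $k\geq2$, $f=\log\s_k$ and $\ka_1\geq\cdots\geq\ka_n>0$. Subscripts on $f$ denote derivatives in $\ka$. We use the elementary facts
\begin{equation}\label{fi}
f_1\leq\cdots\leq f_n,\qquad\sum f_i\ka_i=k,\qquad\frac kn\leq f_1\ka_1\leq1,\qquad f_l\geq\frac{c(n)}{\max\{\ka_l,\ka_k\}}.
\end{equation}
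The last one holds because $\ka_l\,\p_l\s_k\geq\ka_1\cdots\ka_k$ for $l\leq k$.

\begin{lemm}\label{lem-conc}
There is $\e_0=\e_0(n)>0$ such that, if $\ka_k\leq\e_0\ka_1$, then for all $\zeta\in\R^n$,
\[-\sum_{p,q}f_{pq}\zeta_p\zeta_q+\Big(\sum_pf_p\zeta_p\Big)^2+\frac2{\ka_1}\sum_{l\geq2}f_l\zeta_l^2\geq\frac{f_1\zeta_1^2}{\ka_1}.\]
\end{lemm}

\begin{proof}
Put $\ka'=(\ka_2,\dots,\ka_n)$, $A=\s_{k-1}(\ka')$ and $g=\s_k(\ka')/A$, with $g=0$ if $k=n$. Then $\s_k=A(\ka_1+g)$ and $f_1=1/(\ka_1+g)$. On the positive cone, $A^{1/(k-1)}$ and $g$ are concave and nondecreasing.

Let a dot denote the derivative in the direction $\zeta$. Put $Y=f_1(\zeta_1+\dot g)$ and $\delta=\frac1{2(k-1)}$. Then $\dot A/A=\dot f-Y$, and concavity gives
\begin{equation}\label{conc1}
-\ddot f\geq\frac{(\dot f-Y)^2}{k-1}+Y^2\geq(1+\delta)Y^2-\dot f^2.
\end{equation}

Next, $g\leq C\ka_k$. For $l\geq2$ we have $0\leq g_l\leq\p_l\s_k(\ka')/A\leq\min\{1,g/\ka_l\}$. So $g_l\leq C\ka_kf_l$ by \eqref{fi}, and $f_1g_l^2\leq g_l/\ka_1\leq C\e_0f_l$. Since $\zeta_1=Y/f_1-\dot g$, we get
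\begin{align*}
\frac{f_1\zeta_1^2}{\ka_1}&\leq\Big(1+\frac\delta2\Big)\Big(1+\frac g{\ka_1}\Big)Y^2+\Big(1+\frac2\delta\Big)\frac{f_1\dot g^2}{\ka_1}\\
&\leq\Big(1+\frac\delta2\Big)(1+C\e_0)Y^2+\frac{C\e_0}{\ka_1}\sum_{l\geq2}f_l\zeta_l^2.
\end{align*}
For small $\e_0$, this and \eqref{conc1} prove the lemma.
\end{proof}

\begin{lemm}\label{lem-c2}
If \eqref{noray} holds, then the principal curvatures of $u_j$ are bounded on compact sets, uniformly in $j$.
\end{lemm}

\begin{proof}
Fix $s>0$ and write $v=u_j$, $\eta=s-v$ and $W=(1-|Dv|^2)^{-1/2}$. The set $\Omega=\{\eta>0\}$ lies in $B_s$. By Lemma \ref{lem-c1} and \eqref{c0}, in $\Omega$ we have $W\leq W_0$ and $c_0\leq S\leq2sW_0$, with $W_0$ independent of $j$. As $u_j\leq u_1$ and $s$ is arbitrary, it suffices to bound $\eta^m\ka_1$ in $\Omega$ for some $m$ independent of $j$. For $k=1$ this follows from $\ka_1\leq S^\al$, so let $k\geq2$.

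Below, subscripts on $v,W,S,h$ denote covariant derivatives on $\M_v$ in an orthonormal frame $e_i$, with $h_{ij}=\ka_i\delta_{ij}$ at the point considered. Put $T_l=-\langle X,e_l\rangle/S$. Since $X$ is timelike, $\sum T_l^2=1+\langle X,X\rangle/S^2\leq1$. The Gauss, Weingarten and Codazzi equations give $|\nabla v|^2=W^2-1$ and
\begin{gather*}
v_{ii}=\ka_iW,\qquad W_i=\ka_iv_i,\qquad W_{ii}=\sum_lh_{iil}v_l+\ka_i^2W,\\
h_{11ii}=h_{ii11}+\ka_1\ka_i^2-\ka_1^2\ka_i,\qquad(\log S)_i=\ka_iT_i,\\
(\log S)_{11}=\sum_lT_lh_{11l}-\frac{\ka_1}S+\ka_1^2(1-T_1^2).
\end{gather*}

Consider a maximum point in $\Omega$ of
\[\log\ka_1+m\log\eta+NW,\]
where $N$ and $m$ will be chosen. We may assume that $\ka_1\geq1$ there. Since $\ka_k^k\leq\s_k\leq C$, we may also assume $\ka_k\leq\e_0\ka_1$. The constants $C$ do not depend on $j,m,N$.

Let $\mu$ be the multiplicity of $\ka_1$. By \cite[Lemma 5]{BCD}, applied to $-h$, any smooth $\phi$ touching $\ka_1$ from above satisfies, at the point of contact,
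\[h_{pqi}=\phi_i\delta_{pq}\ \ (p,q\leq\mu),\qquad\phi_{ii}\geq h_{11ii}+2\sum_{l>\mu}\frac{h_{1li}^2}{\ka_1-\ka_l}.\]
We define $\phi$ by requiring $\log\phi+m\log\eta+NW$ to equal the maximum value. Put $\zeta_p=h_{pp1}$. The Codazzi equation gives $h_{11l}=\zeta_l=0$ for $2\leq l\leq\mu$. Differentiating the definition of $\phi$ once, we get
\begin{equation}\label{crit}
\frac{h_{11i}}{\ka_1}+N\ka_iv_i=\frac{mv_i}\eta.
\end{equation}
Differentiating it twice and using $\sum_if_ih_{iil}=\al\ka_lT_l$, we get
\begin{equation}\label{second}
\begin{aligned}
0\geq{}&\sum_if_i\Big[\frac{h_{11ii}}{\ka_1}+\frac2{\ka_1}\sum_{l>\mu}\frac{h_{1li}^2}{\ka_1-\ka_l}-\frac{h_{11i}^2}{\ka_1^2}\Big]-\frac{mkW}\eta-\frac m{\eta^2}\sum_if_iv_i^2\\
&+N\al\sum_l\ka_lT_lv_l+NW\sum_if_i\ka_i^2.
\end{aligned}
\end{equation}
Now differentiate $f=\al\log S$ twice in the direction $e_1$. The off-diagonal terms have a favorable sign, and we keep only those with indices $(1,l)$, $l>\mu$. This gives
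\[\sum_if_ih_{11ii}\geq\al\sum_lT_lh_{11l}-C\ka_1^2-\sum_{p,q}f_{pq}\zeta_p\zeta_q+2\sum_{l>\mu}\frac{f_l-f_1}{\ka_1-\ka_l}h_{11l}^2.\]
We insert this in \eqref{second}. In the double sum there we keep the terms $i=1$ and $i=l$, and then use $0<\ka_1-\ka_l<\ka_1$. By \eqref{crit}, the terms containing $T_l$ add up to $\al m\sum T_lv_l/\eta\geq-Cm/\eta$. We arrive at
\begin{align*}
0\geq{}&\frac1{\ka_1}\Big[-\sum_{p,q}f_{pq}\zeta_p\zeta_q+\frac2{\ka_1}\sum_{l\geq2}f_l\zeta_l^2-\frac{f_1\zeta_1^2}{\ka_1}\Big]+\sum_{l\geq2}\frac{f_lh_{11l}^2}{\ka_1^2}\\
&-\frac m{\eta^2}\sum_if_iv_i^2+NW\sum_if_i\ka_i^2-C\ka_1-\frac{Cm}\eta.
\end{align*}
By Lemma \ref{lem-conc}, the bracket is at least $-(\al\ka_1T_1)^2\geq-\al^2\ka_1^2$. Take $m=\max\{2,4NW_0\}$. For $l\geq2$, \eqref{crit} gives
\[\frac{mv_l^2}{\eta^2}\leq\frac{2h_{11l}^2}{m\ka_1^2}+\frac{2N^2}m\ka_l^2v_l^2\leq\frac{h_{11l}^2}{\ka_1^2}+\frac{NW}2\ka_l^2.\]
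Using \eqref{fi} for the terms with $i=1$, we conclude that
\[0\geq\Big(\frac{Nk}{2n}-C\Big)\ka_1-\frac{Cm}\eta-\frac{Cm}{\ka_1\eta^2}.\]
For a fixed large $N$, this bounds $\eta\ka_1$ at the maximum point. Hence $\eta^m\ka_1$ is bounded in $\Omega$.
\end{proof}

\subsection{Passing to the limit}
We use the constant rank theorem of Bian and Guan \cite[Theorem 1.1]{BG}. Let $\mathcal G(Z,p,z,x)$ be smooth, and suppose that for each $p$ the function $\mathcal G(A^{-1},p,z,x)$ is locally convex in $(A,z,x)$, where $A>0$. Let $u$ be a smooth convex solution of $\mathcal G(D^2u,Du,u,x)=0$ in a domain, along which the equation is elliptic. Then $D^2u$ has constant rank.

\begin{prop}\label{prop-alt}
Let $\varphi:\dS^{n-1}\to[0,\infty)$ be upper semicontinuous, and let $u=\lim u_j$. Some element of $\E$ has trace $\varphi$ if and only if \eqref{noray} holds. In that case $u$ is the only such element, and it is smooth and strictly convex.
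\end{prop}

\begin{proof}
Assume \eqref{noray}. On each ball, Lemmas \ref{lem-c1} and \ref{lem-c2} and \eqref{c0} show that $u_j$ is bounded in $C^2$, uniformly spacelike, and that $\ka[u_j]$ stays in a compact subset of $\Gamma_k$. The equation $\s_k^{1/k}=S^{\al/k}$ is therefore uniformly elliptic along the sequence, and it is concave in the Hessian. By the Evans--Krylov and Schauder estimates \cite{GT}, $u_j\to u$ in $C^\infty_{\rm loc}$. So $u$ is a smooth convex self-expander with $S\geq c_0$. Since $\lu\leq u\leq u_1$, it belongs to $\E$. Its trace is $\varphi$ by \eqref{trace} and Lemma \ref{lem-basic}(ii).

To prove strict convexity, write \eqref{eq} as $\mathcal G=0$, where
\[\mathcal G=\s_k(JZJ)\,(1-|p|^2)^{\al/2}(z-x\cdot p)^{-\al}-1,\qquad J=(1-|p|^2)^{-1/4}(I-p\otimes p)^{-1/2}.\]
The function $\s_k(JA^{-1}J)=(\s_{n-k}/\s_n)(J^{-1}AJ^{-1})$ is log-convex in $A>0$, because $(\s_n/\s_{n-k})^{1/k}$ is concave. The factor $(z-x\cdot p)^{-\al}$ is log-convex in $(z,x)$. So $\mathcal G(A^{-1},p,z,x)$ is convex in $(A,z,x)$. When working on a fixed ball, we can make $\mathcal G$ globally defined without losing this property or changing it near the jets of $u$: cut off $p$, and extend $-\log$ from an interval $[c,\infty)$ to a smooth convex function on $\R$. Thus $D^2u$ has constant rank. The rank is $n$ by Lemma \ref{lem-basic}(iv).

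Conversely, let $v\in\E$ have trace $\varphi$. Lemma \ref{lem-comp} gives $v\leq u_j$, so $v\leq u$. Then \eqref{noray} follows from Lemma \ref{lem-basic}(ii) applied to $v$. By the first part, $u$ is a convex element of $\E$ with trace $\varphi$. Lemma \ref{lem-comp} now gives $u\leq v$, so $v=u$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-ex}, \ref{thm1}(a), \ref{thm2} and \ref{thm3}]
Theorem \ref{thm-ex} follows from Lemma \ref{lem-ray} and Proposition \ref{prop-alt}. For $k=1$, it gives Theorem \ref{thm2} in view of Lemma \ref{lem-basic}(i).

If $\varphi\in C^{1,\beta}$ and $P=\nabla\varphi(\theta)$, then $\Delta_{\theta,P}^{1+\beta}\varphi$ is bounded. So \eqref{hyp} holds under the assumptions of Theorem \ref{thm1}(a), and \eqref{asy} follows from Lemma \ref{lem-basic}(i),(iii).

Theorem \ref{thm3} is Proposition \ref{prop-super} if $\al>k$. If $\al\leq k$, it is Proposition \ref{prop-alt} applied to the trace of the given self-expander.
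\end{proof}

\section{Nonexistence below the critical exponent}\label{sec4}

In this section $k\geq2$, and $\beta$ satisfies
\begin{equation}\label{bad}
0<\beta<\beta_*,\qquad\text{or}\qquad\beta=\beta_*\ \text{ and }\ \al<k-2.
\end{equation}

\begin{theo}\label{thm-non}
There is $K_0=K_0(n,k,\al,\beta)$ with the following property. Suppose that $\varphi(\theta)>0$ and that, for some $P\perp\theta$,
\begin{equation}\label{cusp}
\limsup_{\theta'\to\theta}\Delta_{\theta,P}^{1+\beta}\varphi(\theta')<-K_0\,\varphi(\theta)^{-\al/k}.
\end{equation}
Then $\varphi$ is not the trace of any element of $\E$.
\end{theo}

\subsection{Construction of a subsolution}
The term $r^pt^s$ in Case 1 below is modeled on the singular solutions of Pogorelov \cite{Pog} and Urbas \cite{Urb}; see also \cite{BF}.

\begin{lemm}\label{lem-U}
There are a continuous function $U\geq0$ on $\bar D$ and a constant $C_0=C_0(n,k,\al,\beta)$ such that:
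\begin{enumerate}
\item[(i)] $U\leq C_0r^{1+\beta}$ on $\bar D\cap\dS^{n-1}$;
\item[(ii)] if $\Phi$ is $C^2$, $D^2\Phi>0$, and $U-\Phi$ has a local maximum at $\xi\in D$, then $F[\Phi]\geq w^\al$ at $\xi$.
\end{enumerate}
\end{lemm}

\begin{proof}
By homogeneity it is enough to obtain $F[\Phi]\geq cw^\al$ in (ii). Since $w\leq1$ and $r\leq1$, the statement becomes stronger if we decrease $\al$ or increase $\beta$. If $\al\in\{k-2,k\}$, then $\beta<\beta_*$, and we can decrease $\al$ slightly while keeping this inequality. So only two cases remain. We write $\ga=1+\beta$ and $p=2-2/k$. In both cases $1<\ga<2$, so
\[D^2r^\ga\geq\ga(\ga-1)r^{\ga-2}|dy|^2\quad\text{for }r>0.\]

\smallskip
\emph{Case 1: $\al<k-2$ and $\ga=1+\al/k$.} Here $1<\ga<p<2$. Put $s=(\ga-p)/2=b/(2k)<0$ and
\[U=U_0+(r^\ga-w^\ga)_+,\qquad U_0=r^pt^s.\]
Since $t\geq r^2/2$ in $\bar D$, we have $U\leq Cr^\ga$. This gives (i) and continuity at $\theta$. On the axis $U=0$, while $U\geq r^p$ nearby and $p<2$. So the point $\xi$ in (ii) is not on the axis.

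In the variables $dr/r$ and $dt/t$, the $(r,t)$ block of $D^2U_0/U_0$ is
\[\begin{pmatrix}p(p-1)&ps\\ ps&s(s-1)\end{pmatrix}.\]
Its determinant $ps(1-p-s)$ is positive, because $s<0$ and $p+s=(p+\ga)/2>1$. In the directions of $y$ orthogonal to the radial one, the Hessian has the eigenvalue $pU_0/r^2$. Therefore
\[D^2U_0\geq cU_0\big(r^{-2}|dy|^2+t^{-2}dt^2\big).\]

If $r\leq w$ at $\xi$, then $U_0$ touches $U$ from below at $\xi$, so $D^2\Phi\geq D^2U_0$. We apply \eqref{low} with $\chi=dt/w$, $m_1=cU_0/w$ and $m_2=cwU_0/r^2$. Since $kp=2k-2$, \eqref{wt} gives
\[F[\Phi]\geq cU_0^kw^{k-2}r^{2-2k}=c\,t^{b/2}w^{k-2}\geq cw^\al.\]

If $r>w$ at $\xi$, then the convexity of $U_0$ and $r^\ga$ gives
\[wD^2\Phi\geq wD^2(-w^\ga)=\ga w^{\ga-1}\big(G-(\ga-1)dw^2\big)\geq\ga(2-\ga)w^{\al/k}G.\]
Again $F[\Phi]\geq cw^\al$.

\smallskip
\emph{Case 2: $k-2<\al<k$ and $p<\ga<\ga_*$.} Here $0<b<2$. Put
\[a=(k-1)(2-\ga)>0,\qquad\mu=\frac b{\ga-a},\qquad s=\frac{\mu\ga}2,\]
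and note that $\ga-a=k(\ga-p)>0$. The inequality $s>1$ is equivalent to $k\ga<2k-2+\frac12b\ga$. By \eqref{gamma} this is exactly $\ga<\ga_*$. Hence $s>1$, and $\mu>1$ as well. For a constant $A\geq1$ to be chosen, define
\[U=Ar^\ga+t^s+(r^\ga-r^aw^b)_+.\]
On the sphere $t^s\leq r^2\leq r^\ga$, which gives (i). Since $U(y,t)-U(0,t)\geq r^\ga$ and $\ga<2$, the point $\xi$ in (ii) is again off the axis.

Suppose first that $r^\ga\leq r^aw^b$ at $\xi$. This means $r\leq w^\mu$, so $r\leq w$. The function $Ar^\ga+t^s$ touches $U$ from below at $\xi$. By \eqref{wt},
\[wD^2\Phi\geq c\,w^{\mu\ga-1}\Big(\frac{dt}w\Big)^2+c\,w^{1-\mu(2-\ga)}|dy|^2.\]
As $\mu>1$, the first power of $w$ is the smaller of the two. So \eqref{low} applies, and $F[\Phi]\geq cw^\al$ because
\[\mu\ga-1+(k-1)\big(1-\mu(2-\ga)\big)=\mu(\ga-a)+k-2=\al.\]

Suppose next that $r^\ga>r^aw^b$ at $\xi$, and put $m=r^aw^{b-1}$. Using $D^2w=-G/w$ and $G\geq|dy|^2+dw^2$, we compute
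\begin{align*}
wD^2(-r^aw^b)&=m\Big[bG-b(b-1)dw^2-2ab\frac wr\,dr\,dw-\frac{w^2}{r^a}D^2r^a\Big]\\
&\geq m\Big[b|dy|^2+b(2-b)dw^2-2ab\frac wr|dy||dw|-C\frac{w^2}{r^2}|dy|^2\Big]\\
&\geq c\,m\big(|dy|^2+dw^2\big)-C_1m\frac{w^2}{r^2}|dy|^2.
\end{align*}
At $\xi$ we have $mw^2/r^2\leq wr^{\ga-2}$. Choose $A$ with $A\ga(\ga-1)\geq C_1+1$. Since $t^s$ is convex,
\[wD^2\Phi\geq wD^2U\geq c\,m\,dw^2+c\,(m+wr^{\ga-2})|dy|^2.\]
Now \eqref{low} with $\chi=dw$ gives
\[F[\Phi]\geq c\,m(wr^{\ga-2})^{k-1}=cw^{b+k-2}=cw^\al.\qedhere\]
\end{proof}

\subsection{Comparison on a cap}

\begin{proof}[Proof of Theorem \ref{thm-non}]
Take $K_0=2C_0$, and suppose that $u\in\E$ has trace $\varphi$. By Theorem \ref{thm3}, $u$ is smooth and strictly convex, so \eqref{dual} holds. Put $L=\varphi(\theta)$ and $M=(2/L)^{\al/k}\leq2L^{-\al/k}$, and let
\[V_0=-L-P\cdot y+MU.\]
By \eqref{cusp}, Lemma \ref{lem-U}(i) and the continuity of $U$, there is a cap $D_0=B_1\cap\{t<t_0\}\subset D$ such that
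\[V_0\leq-\varphi\ \text{ on }\bar D_0\cap\dS^{n-1},\qquad V_0\leq-L/2\ \text{ in }\bar D_0.\]
Put $\Lambda=u(0)/t_0$ and $V=V_0-\Lambda t$. Since $u^*\geq-u(0)$, we have $V\leq u^*$ on all of $\p D_0$.

We claim that $V\leq u^*$ in $\bar D_0$. If not, the upper semicontinuous function $V-u^*$ has a positive maximum at some $\xi\in D_0$. There Lemma \ref{lem-U}(ii) gives $F[u^*]\geq M^kw^\al=(2w/L)^\al$. But $u^*(\xi)<V(\xi)\leq-L/2$, so \eqref{dual} gives $F[u^*]<(2w/L)^\al$. This proves the claim.

Let $x_0=\Lambda\theta-P$. As $U\geq0$, the claim implies
\[u^*(\xi)\geq-L-P\cdot y-\Lambda t=u^*(\theta)+x_0\cdot(\xi-\theta)\]
in $\bar D_0$. By convexity the same inequality holds in $\bar B_1$. Therefore
\[u(x_0)=\sup_{\bar B_1}\big(x_0\cdot\xi-u^*(\xi)\big)=x_0\cdot\theta+\varphi(\theta),\]
which contradicts Lemma \ref{lem-basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
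The exponents not covered by (a) are those in \eqref{bad}. Fix $\theta$ and put
\[\varphi(\theta')=L\Big(1-\frac15|\theta'-\theta|^{1+\beta}\Big).\]
This function is positive and belongs to $C^{1,\beta}(\dS^{n-1})$. It satisfies \eqref{cusp} with $P=0$ as soon as $L^{1+\al/k}>5K_0$.
\end{proof}

\begin{rmk}
If $\beta<\beta_*$, the size of the cusp does not matter. Indeed, if the limit superior in \eqref{cusp} is negative, it becomes $-\infty$ when $\beta$ is slightly increased. Thus, for any smooth positive $\varphi$ and any small $\e>0$, the function $\varphi-\e|\cdot-\,\theta|^{1+\beta}$ is not the trace of a self-expander.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BP} Bayard, P.; Schn\"urer, O. C.
\emph{Entire spacelike hypersurfaces of constant Gau\ss\ curvature in Minkowski space.}
J. Reine Angew. Math. 627 (2009), 1--29.

\bibitem{BS} Bayard, P.; Seppi, A.
\emph{Entire hypersurfaces of constant scalar curvature in Minkowski space.}
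arXiv:2408.10042.

\bibitem{BG} Bian, B.; Guan, P.
\emph{A microscopic convexity principle for nonlinear partial differential equations.}
Invent. Math. 177 (2009), 307--335.

\bibitem{BF} Bonsante, F.; Fillastre, F.
\emph{The equivariant Minkowski problem in Minkowski space.}
Ann. Inst. Fourier 67 (2017), 1035--1113.

\bibitem{BSS1} Bonsante, F.; Seppi, A.; Smillie, P.
\emph{Entire surfaces of constant curvature in Minkowski 3-space.}
Math. Ann. 374 (2019), 1261--1309.

\bibitem{BSS2} Bonsante, F.; Seppi, A.; Smillie, P.
\emph{Complete CMC hypersurfaces in Minkowski $(n+1)$-space.}
Comm. Anal. Geom. 31 (2023).

\bibitem{BCD} Brendle, S.; Choi, K.; Daskalopoulos, P.
\emph{Asymptotic behavior of flows by powers of the Gaussian curvature.}
Acta Math. 219 (2017), 1--16.

\bibitem{Caf} Caffarelli, L.
\emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation.}
Comm. Partial Differential Equations 18 (1993), 1213--1217.

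\bibitem{CNS} Caffarelli, L.; Nirenberg, L.; Spruck, J.
\emph{The Dirichlet problem for nonlinear second-order elliptic equations. III.}
Acta Math. 155 (1985), 261--301.

\bibitem{GT} Gilbarg, D.; Trudinger, N. S.
\emph{Elliptic partial differential equations of second order.}
Springer, 2001.

\bibitem{GJS} Guan, B.; Jian, H.-Y.; Schoen, R. M.
\emph{Entire spacelike hypersurfaces of prescribed Gauss curvature in Minkowski space.}
J. Reine Angew. Math. 595 (2006), 167--188.

\bibitem{GRW} Guan, P.; Ren, C.; Wang, Z.
\emph{Global $C^2$-estimates for convex solutions of curvature equations.}
Comm. Pure Appl. Math. 68 (2015), 1287--1325.

\bibitem{Li} Li, A.-M.
\emph{Spacelike hypersurfaces with constant Gauss--Kronecker curvature in the Minkowski space.}
Arch. Math. (Basel) 64 (1995), 534--551.

\bibitem{LWY} Li, D.; Wang, Z.; Yin, S.
\emph{Inverse Hessian curvature flow in Minkowski space II: The Dirichlet problem at infinity.}
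arXiv:2608.20037.

\bibitem{LRW} Li, M.; Ren, C.; Wang, Z.
\emph{An interior estimate for convex solutions and a rigidity theorem.}
J. Funct. Anal. 270 (2016), 2691--2714.

\bibitem{NS1} Nie, X.; Seppi, A.
\emph{Regular domains and surfaces of constant Gaussian curvature in three-dimensional affine space.}
Anal. PDE 15 (2022), 643--697.

\bibitem{NS2} Nie, X.; Seppi, A.
\emph{Hypersurfaces of constant Gauss--Kronecker curvature with Li-normalization in affine space.}
Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{Pog} Pogorelov, A. V.
\emph{The Minkowski multidimensional problem.}
Winston, Washington, 1978.

\bibitem{RWX} Ren, C.; Wang, Z.; Xiao, L.
\emph{The prescribed curvature problem for entire hypersurfaces in Minkowski space.}
Anal. PDE 17 (2024), 1--40.

\bibitem{Tre} Treibergs, A.
\emph{Entire spacelike hypersurfaces of constant mean curvature in Minkowski space.}
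Invent. Math. 66 (1982), 39--56.

\bibitem{Urb} Urbas, J.
\emph{On the existence of nonclassical solutions for two classes of fully nonlinear elliptic equations.}
Indiana Univ. Math. J. 39 (1990), 355--382.

\bibitem{WX20} Wang, Z.; Xiao, L.
\emph{Entire spacelike hypersurfaces with constant $\s_k$ curvature in Minkowski space.}
Math. Ann. 382 (2022), 1279--1322.

\bibitem{WX} Wang, Z.; Xiao, L.
\emph{Entire self-expanders for power of $\s_k$ curvature flow in Minkowski space.}
J. Funct. Anal. 284 (2023); arXiv:2205.06853.

\bibitem{WXflow} Wang, Z.; Xiao, L.
\emph{Entire $\s_k$ curvature flow in Minkowski space.}
arXiv:2207.04552.

\end{thebibliography}
\end{document}
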